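\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{ques}{Question}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KL}[2]{\mathrm{D}(#1\,\|\,#2)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}{\mathrm{op}}

\title{Triangles vs blowup densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among graphs with a given edge density, random graphs have asymptotically the fewest copies of $K_{t,t}$. Shapira and Yuster asked whether random graphs also come close to minimizing the density of $K_{t,t,t}$ among graphs with a given triangle density, and gave evidence that they do. We show that they do not, and we settle the corresponding question for the $t$-blowup $H[t]$ of every graph $H$. A random graph with $H$-density $\gamma$ has $H[t]$-density $\gamma^{t^2}$. We prove the following.
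\begin{itemize}
\item If $H$ contains a triangle, then for every $\gamma\in(0,1)$ there is $c>0$ such that, for every $t\ge2$, some graph has $H$-density at least $\gamma$ and $H[t]$-density at most $\gamma^{(1+c)t^2}$. For small $\gamma$ and large $t$, the exponent can be raised to $1.11t^2$ when $H=K_3$ and to $ht^2/5$ when $H=K_h$. The constructions are Gaussian versions of high dimensional sphere graphs.
\item If $H$ is triangle-free, then every graph with $H$-density at least $\gamma$ has $H[t]$-density at least $\gamma^{(1+o(1))t^2}$ as $t\to\infty$, uniformly in the host graph.
\end{itemize}
The same dichotomy holds for the Ramsey multiplicity of $H[t]$ when the number of colours is large.
\end{abstract}

\section{Introduction}
\subsection{Overview}
For graphs $F$ and $G$, the \emph{$F$-density} $\varrho_F(G)$ is the probability that a uniformly random map $V(F)\to V(G)$ is a homomorphism. The \emph{$t$-blowup} $H[t]$ has $t$ copies of each vertex of $H$, two copies being adjacent when the original vertices are. The convexity argument of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} shows that edge density $\gamma$ forces $K_{t,t}$-density at least $\gamma^{t^2}$, and random graphs show that this is sharp. More generally, blowing up one colour class of $H$ at a time and applying Jensen's inequality gives $\varrho_{H[t]}(G)\ge\varrho_H(G)^{t^{\chi(H)}}$. For bipartite $H$ this again matches random graphs. For other $H$ it leaves a large gap.

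A theorem of Nikiforov~\cite{Nik1,Nik2} says that an $n$-vertex graph with $H$-density $\gamma$ contains $H[t]$ with $t=\Omega_{H,\gamma}(\log n)$. Its dependence on $\gamma$ was improved by R\"odl and Schacht~\cite{RS}, by Fox, Luo and Wigderson~\cite{FLW}, and recently by Fox, Wigderson and Zhou~\cite{FWZ}. For triangle-free $H$, Gir\~ao, Hunter and Wigderson~\cite{GHW} obtained the optimal order $t=\Omega_H(\log n/\log\frac1\gamma)$. By a sampling argument (see~\cite{SY}), these results give $\varrho_{H[t]}(G)\ge\gamma^{O_{H,\gamma}(t^2)}$ in general and $\varrho_{H[t]}(G)\ge\gamma^{O_H(t^2)}$ for triangle-free $H$ and $\gamma\le\frac12$. So $t^2$ is the right order of the exponent, and it remains to ask about the constant. Put
\[
b_H(\gamma,t)=\inf\{\varrho_{H[t]}(G):\varrho_H(G)\ge\gamma\}.
\]
Random graphs give $b_H(\gamma,t)\le\gamma^{t^2}$.

\begin{ques}\label{q:main}
Are random graphs close to extremal? That is, for fixed $H$ and $\gamma\in(0,1)$, is $b_H(\gamma,t)=\gamma^{(1+o(1))t^2}$ as $t\to\infty$?
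\end{ques}

Shapira and Yuster~\cite{SY} raised the question of whether random graphs are close to extremal for $H=K_3$ in 2009. As evidence for a positive answer, they proved that for all $\gamma,\delta\in(0,1)$ there is $T$ such that every large graph with triangle density $\gamma$ has $K_{t,t,t}$-density at least $\gamma^{(1+\delta)t^2}$ for \emph{some} $t\in[2,T]$. Their $t$ depends on the graph.

Related to this is the work of Brada\v{c}, Liu, Wu and Xu~\cite{BLWX} on clique densities and near-linear blowups. To separate the two, they used sphere graphs in the spirit of Bollob\'as and Erd\H{o}s~\cite{BE}, with a distance threshold within $O(1/\sqrt d)$ of $\sqrt2$ in dimension $d$. At this threshold a bounded configuration of points has positive probability, while large complete bipartite configurations meet a geometric obstruction. A similar contrast, with $d$ of order $t^2$, appears in our answer to Question~\ref{q:main}.

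\subsection{Our contributions}
Our main result determines exactly when the answer is positive.

\begin{theorem}\label{thm:main}
Let $H$ be a graph with at least one edge and let $\gamma\in(0,1)$. Then $b_H(\gamma,t)=\gamma^{(1+o(1))t^2}$ as $t\to\infty$ if and only if $H$ is triangle-free.
\end{theorem}

It follows from Theorems~\ref{thm:triangle} and~\ref{thm:free} below.

\subsubsection{Graphs containing a triangle}
We first answer the question of Shapira and Yuster in the negative, at every density and for every size of blowup.

\begin{theorem}\label{thm:triangle}
Let $H$ contain a triangle and let $\gamma\in(0,1)$. There is $c=c(H,\gamma)>0$ such that for every $t\ge2$ there are arbitrarily large graphs $G$ with
\[
\varrho_H(G)\ge\gamma\qquad\text{and}\qquad\varrho_{H[t]}(G)\le\gamma^{(1+c)t^2}.
\]
\end{theorem}

Thus the dependence of $t$ on the graph in the theorem of~\cite{SY} cannot be removed. For small $\gamma$ we can quantify the gain. Let $A_H$ be the adjacency matrix of $H$. Call $a>0$ \emph{feasible} if $I+aA_H$ is positive definite, and set
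\[
\Lambda(a)=\log\det(I+aA_H),\qquad \kappa_a=\frac{e(H)a^2}{-\Lambda(a)},\qquad\kappa(H)=\sup_{a\text{ feasible}}\kappa_a .
\]
Here $\Lambda(a)<0$, by the AM--GM inequality, since $A_H$ is non-zero and has trace zero.

\begin{theorem}\label{thm:small}
Let $H$ have at least one edge and let $0<\kappa<\kappa(H)$. If $\gamma\le\gamma_0(H,\kappa)$ and $t\ge t_0(H,\kappa,\gamma)$, then $b_H(\gamma,t)\le\gamma^{\kappa t^2}$. Moreover, $\kappa(H)>1$ whenever $H$ contains a triangle, $\kappa(K_3)>1.11$, and $\kappa(K_h)>h/5$ for all $h\ge3$.
\end{theorem}

So for cliques the exponent given by random graphs is wrong by a factor that grows at least linearly in $h$.

Triangles are known to make cliques rare in sphere graphs of dimension quadratic in the clique size. This effect drives the Ramsey lower bound of Ma, Shen and Xie~\cite{MSX}, and Hunter, Milojevi\'c and Sudakov~\cite{HMS} analysed it in a Gaussian model. We also work with Gaussian vectors. For blowups, the whole computation reduces to the determinant $\det(I+aA_H)$.

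\subsubsection{Triangle-free graphs}
Triangles turn out to be the only obstruction.

\begin{theorem}\label{thm:free}
Let $H$ be triangle-free, let $\gamma\in(0,1)$ and let $\delta>0$. There is $t_0=t_0(H,\gamma,\delta)$ such that for all $t\ge t_0$, every graph $G$ with $\varrho_H(G)\ge\gamma$ satisfies $\varrho_{H[t]}(G)\ge\gamma^{(1+\delta)t^2}$.
\end{theorem}

This replaces the constant implicit in the bound $\gamma^{O_H(t^2)}$ from~\cite{GHW} by the optimal value $1+o(1)$. The proof builds the blowup in rounds; an iterative construction of blowups also appears in~\cite{FWZ}. In line with the theme of~\cite{BLWX}, the quantity that we optimize in each round is the density of copies of $H$, and not the edge densities. With $K$ rounds to go, the optimizer has spectral error $O(1/K)$. In the absence of triangles this produces counting errors of only $O(K^{-3/2})$, which are small enough to be added up over all rounds.

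\subsubsection{Ramsey multiplicity}
Let $c(F;q)$ be the limit, as $n\to\infty$, of the minimum of $\sum_{i}\varrho_F(G_i)$ over all partitions of $E(K_n)$ into graphs $G_1,\dots,G_q$. Let $r(F;q)$ be the $q$-colour Ramsey number of $F$. The uniformly random colouring gives $c(F;q)\le q^{1-e(F)}$. Burr and Rosta~\cite{BR} conjectured that it is optimal for $q=2$, which was disproved by Thomason~\cite{Tho}, among others. For large blowups we determine when it gives the correct exponent for all $q$.

\begin{theorem}\label{thm:ramsey}
Let $H$ have $h$ vertices and $m\ge1$ edges.
\begin{itemize}
\item If $H$ is triangle-free, then $c(H[t];q)=q^{-(1+o(1))mt^2}$ for every fixed $q\ge2$, as $t\to\infty$.
\item If $0<\kappa<\kappa(H)$, $q\ge q_0(H,\kappa)$ and $t\ge t_0(H,\kappa,q)$, then
\[
c(H[t];q)\le q^{-\kappa mt^2}\qquad\text{and}\qquad r(H[t];q)\ge q^{\kappa mt/h}.
\]
\end{itemize}
\end{theorem}

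In particular, $r(K_h[t];q)\ge q^{h(h-1)t/10}$ for large $q$ and then large $t$. The uniformly random colouring gives only $q^{(1+o(1))(h-1)t/2}$.

\medskip
\noindent{\bf Structure of the paper.} Section~\ref{sec:tools} collects our tools, including a counting lemma for triangle-free graphs. Section~\ref{sec:constr} contains the constructions for Theorems~\ref{thm:triangle} and~\ref{thm:small}. Theorem~\ref{thm:free} is proved in Section~\ref{sec:free} and Theorem~\ref{thm:ramsey} in Section~\ref{sec:ramsey}. We end with some questions in Section~\ref{sec:concl}.

\section{Tools and some auxiliary results}\label{sec:tools}
Logarithms are natural, and $Z$ always denotes a standard normal variable. We use that $\log\PP(Z\ge\sigma)=-(1+o(1))\sigma^2/2$ as $\sigma\to\infty$.

For a symmetric measurable $W:\mathbb R^d\times\mathbb R^d\to[0,1]$, put $\varrho_F(W)=\E\prod_{uv\in E(F)}W(X_u,X_v)$, where the $X_u$ are independent standard Gaussian vectors in $\mathbb R^d$. Sample $n$ such vectors and join each pair $x,y$ independently with probability $W(x,y)$. The resulting graphs $G_n$ satisfy $\varrho_F(G_n)\to\varrho_F(W)$ almost surely, for every $F$~\cite{LS}. So it suffices to construct a function $W$ satisfying the required inequalities strictly.

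\begin{lemma}\label{lem:det}
Let $t\ge1$, let $a$ be feasible for $H$, and let $X_u$, $u\in V(H[t])$, be independent standard Gaussian vectors in $\mathbb R^d$. Then
\[
\E\exp\Big(-\frac at\sum_{uv\in E(H[t])}\ip{X_u}{X_v}\Big)=\exp\Big(-\frac d2\Lambda(a)\Big).
\]
\end{lemma}
\begin{proof}
Let $B$ be the adjacency matrix of $H[t]$. Its non-zero eigenvalues are $t$ times those of $A_H$. The $d$ coordinates are independent, and each contributes $\E\exp(-\frac a{2t}\xi^{\top}B\xi)=\det(I+\frac atB)^{-1/2}=\det(I+aA_H)^{-1/2}$, where $\xi$ is a standard Gaussian vector indexed by $V(H[t])$.
\end{proof}

If $H$ has $m$ edges and $T$ triangles, then $A_H,A_H^2,A_H^3$ have traces $0,2m,6T$. Hence
\begin{equation}\label{eq:taylor}
\Lambda(a)=-ma^2+2Ta^3+O_H(a^4)\qquad\text{as }a\to0.
\end{equation}

\begin{lemma}[Davidson--Szarek~{\cite[Theorem II.13]{DS}}]\label{lem:sing}
Let $X$ be a $t\times d$ matrix of independent standard normal variables, where $t\le d$, and let $u>0$. With probability at least $1-2e^{-u^2/2}$, all $t$ singular values of $X$ lie within $\sqrt t+u$ of $\sqrt d$.
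\end{lemma}

We also need a standard consequence of the regularity lemma.

\begin{lemma}\label{lem:reg}
Let $H$ be a graph on $[h]$ with $m$ edges, let $q\ge2$ and let $\eps>0$. There is $\eta>0$ such that every $q$-colouring of a large $K_n$ has a colour and disjoint sets $V_1,\dots,V_h$ of size at least $\eta n$ for which at least a $(q^{-m}-\eps)$-fraction of the tuples in $V_1\times\dots\times V_h$ form a copy of $H$ in that colour.
\end{lemma}
\begin{proof}
Apply the multicolour regularity lemma (see~\cite{KS}) with a sufficiently small parameter. By Tur\'an's theorem there are $r(K_h;q)$ clusters that are pairwise regular in all colours. Give each of these pairs its most frequent colour, which has density at least $1/q$. Take $h$ clusters forming a monochromatic clique and apply the counting lemma.
\end{proof}

For probability measures $\nu,\mu$ on a finite set, let $\KL\nu\mu=\E_\nu\log(\nu/\mu)\ge0$. Non-negativity gives, for every further probability measure $\sigma$,
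\begin{equation}\label{eq:gibbs}
\KL\nu\mu\ge\E_\nu\log(\sigma/\mu),\qquad\text{with equality if }\sigma=\nu.
\end{equation}

A \emph{kernel} is a real function on the product of two finite probability spaces. We write $\|\cdot\|_p$ for its $L^p$ norm and $\|\cdot\|_{\op}$ for its norm as an operator between the two $L^2$ spaces. A kernel is \emph{balanced} if its average over either variable is identically $1$. The usual counting lemma has an error linear in the operator norm. The next lemma improves on this when there are no triangles. Expansions of this kind are familiar from local versions of Sidorenko's conjecture~\cite{Lov}.

\begin{lemma}\label{lem:count}
Let $F$ be a triangle-free graph with $m$ edges, and let $e_0\in E(F)$. Attach a finite probability space to each vertex, a kernel $\psi$ to $e_0$, and a balanced kernel $A_e$ to every other edge $e$. Let $M\ge1$, and suppose that $\|\psi\|_{4m}\le M$, and that $\|A_e-1\|_{4m}\le M$ and $\|A_e-1\|_{\op}\le\theta$ for all $e\ne e_0$. Then
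\[
\Big|\E\Big[\psi\prod_{e\ne e_0}A_e\Big]-\E\psi\Big|\le(2M)^m\theta^{3/2}.
\]
\end{lemma}
\begin{proof}
Write $A_e=1+f_e$ and expand. It suffices to show that $\tau=\E[\psi\prod_{e\in E'}f_e]$ satisfies $|\tau|\le M^m\theta^{3/2}$ for each non-empty $E'\subseteq E(F)\setminus\{e_0\}$. Choose a vertex $w\notin e_0$ lying on an edge of $E'$. Let $E_1$ be the set of edges of $E'$ at $w$, let $J$ be the set of their other ends, and let $E_2=E'\setminus E_1$. As $F$ is triangle-free, $J$ is independent in $F$.

Suppose first that $E_2=\emptyset$. If $|J|=1$, then averaging over $x_w$ gives $\tau=0$. If $|J|\ge2$, then some $j\in J$ is not an end of $e_0$, and averaging over $x_j$ gives $\tau=0$.

Now suppose that $E_2\ne\emptyset$. Then $\tau=\E[R(x_J)R'(x_J)]$, where
\[
R=\E_{x_w}\prod_{e\in E_1}f_e\qquad\text{and}\qquad R'=\E\Big[\psi\prod_{e\in E_2}f_e\,\Big|\,x_J\Big].
\]
Fix $j\in J$. For fixed $x_{J\setminus\{j\}}$, the function $R$ is obtained by applying the operator $f_{wj}$ to the product of the other factors. So H\"older's inequality gives $\|R\|_2\le\theta M^{|E_1|-1}$.

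Next, $\|R'\|_2^2$ is the expectation of a product of kernels over the graph formed by gluing two copies of $E_2\cup\{e_0\}$ along $J$. This graph has no multiple edges, because $J$ is independent. One of its edges $yz$ carries a kernel $f_e$. Write the product as $f_e(x_y,x_z)\phi\chi$, where $\phi$ does not involve $x_z$ and $\chi$ does not involve $x_y$. Apply the operator bound with the remaining variables fixed, and then the Cauchy--Schwarz and H\"older inequalities. This gives
\[
\|R'\|_2^2\le\theta\|\phi\|_2\|\chi\|_2\le\theta M^{2(|E_2|+1)}.
\]
Hence $|\tau|\le\|R\|_2\|R'\|_2\le M^m\theta^{3/2}$.
\end{proof}

\section{Constructions for Theorems~\ref{thm:triangle} and~\ref{thm:small}}\label{sec:constr}
Throughout this section $H$ has $m$ edges and $T$ triangles. Both constructions favour pairs of points at an obtuse angle. A single copy of $H$ hardly feels the geometry. A blowup does, since the sums of three of its parts cannot all point in opposite directions.

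\subsection{Proof of Theorem~\ref{thm:triangle}}
Let $a>0$ be sufficiently small in terms of $H$ and $\gamma$. Neither $a$ nor the implied constants below depend on $t$.

\medskip
\noindent\textbf{Construction.} Define $p$ by
\begin{equation}\label{eq:p}
m\log p+\tfrac12ma^2=\log\gamma+\tfrac34Ta^3 .
\end{equation}
As $a$ is small, $\ell:=\log\frac1p\ge\frac1{2m}\log\frac1\gamma$. Let $d=t^2$ and $s=a/t$, and define on $\mathbb R^d\times\mathbb R^d$
\[
W(x,y)=\min\big\{1,\;p\,e^{-s\ip xy}\big\}.
\]

\begin{claim}
$\varrho_{H[t]}(W)<\gamma^{t^2}\exp(-Ta^3t^2/8)$.
\end{claim}
\begin{poc}
Bound $W$ by the second term in the minimum. By Lemma~\ref{lem:det}, \eqref{eq:taylor} and~\eqref{eq:p},
\[
\frac1{t^2}\log\varrho_{H[t]}(W)\le m\log p-\frac12\Lambda(a)=\log\gamma-\frac14Ta^3+O(a^4).
\]
The claim follows, since $T\ge1$ and $a$ is small.
\end{poc}

\begin{claim}
$\varrho_H(W)>\gamma$.
\end{claim}
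\begin{poc}
Let $Y=\exp(-s\sum_{ij\in E(H)}\ip{X_i}{X_j})$. Let $\mathcal B$ be the event that $-s\ip{X_i}{X_j}>\ell$ for some $ij\in E(H)$. Outside $\mathcal B$ the truncation at $1$ has no effect, so
\[
\varrho_H(W)\ge p^m\big(\E Y-(\E Y^2)^{1/2}\,\PP(\mathcal B)^{1/2}\big).
\]
Lemma~\ref{lem:det}, applied to $H=H[1]$, gives $\E Y=\exp(-\frac{t^2}2\Lambda(a/t))\ge1$ and $\E Y^2=\exp(-\frac{t^2}2\Lambda(2a/t))\le2$. By Markov's inequality and the same lemma for a single edge,
\[
\PP(-s\ip{X_i}{X_j}>\ell)\le e^{-\ell/(2a)}\,\E e^{-\ip{X_i}{X_j}/(2t)}=e^{-\ell/(2a)}\Big(1-\frac1{4t^2}\Big)^{-t^2/2}\le2e^{-\ell/(2a)}.
\]
Thus $\PP(\mathcal B)^{1/2}=O(a^4)$, and by~\eqref{eq:taylor} and~\eqref{eq:p},
\[
\log\varrho_H(W)\ge m\log p-\frac{t^2}2\Lambda(a/t)-O(a^4)\ge\log\gamma+\Big(\frac34-\frac1t\Big)Ta^3-O(a^4).
\]
This exceeds $\log\gamma$, because $t\ge2$.
\end{poc}

Sampling from $W$ proves Theorem~\ref{thm:triangle} with $c=Ta^3/(8\log\frac1\gamma)$.

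\subsection{Proof of Theorem~\ref{thm:small}}\label{sec:hard}
Fix a feasible $a$ with $\kappa_a>\kappa$, and put $b=ma/(-\Lambda(a))$.

\medskip
\noindent\textbf{Construction.} For $\sigma>0$, let $d=\lceil b^2\sigma^2t^2\rceil$. Let $W_\sigma(x,y)=1$ if $\ip xy\le-\sigma\sqrt d$, and $W_\sigma(x,y)=0$ otherwise. After rescaling, this is essentially the graph on the unit sphere that joins points at distance at least $\sqrt2+\sigma/\sqrt{2d}$.

\begin{claim}\label{cl:hard}
$\varrho_{H[t]}(W_\sigma)\le e^{-\Lambda(a)/2}\exp(-\kappa_am\sigma^2t^2/2)$.
\end{claim}
\begin{poc}
We have $W_\sigma(x,y)\le\exp(-\frac at\ip xy-\frac at\sigma\sqrt d)$. Hence Lemma~\ref{lem:det} gives
\[
\log\varrho_{H[t]}(W_\sigma)\le-mat\sigma\sqrt d-\frac d2\Lambda(a)\le-\sigma^2t^2\Big(mab+\frac{b^2}2\Lambda(a)\Big)-\frac12\Lambda(a).
\]
Finally, $mab=m\kappa_a$ and $b^2\Lambda(a)=-m\kappa_a$.
\end{poc}

For small $\gamma$, choose $\sigma$ with $\PP(Z\ge\sigma)^m=2\gamma$. Then $m\sigma^2/2=(1+o(1))\log\frac1\gamma$ as $\gamma\to0$. So $\kappa_am\sigma^2/2>\kappa\log\frac1\gamma$ when $\gamma\le\gamma_0$, and Claim~\ref{cl:hard} gives $\varrho_{H[t]}(W_\sigma)<\gamma^{\kappa t^2}$ for large $t$.

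The vector $(\ip{X_i}{X_j})_{ij\in E(H)}$ is a sum of $d$ independent, identically distributed vectors with mean zero and identity covariance. By the multivariate central limit theorem, $\varrho_H(W_\sigma)\to\PP(Z\ge\sigma)^m=2\gamma$ as $t\to\infty$. This proves the first assertion.

If $T\ge1$, then~\eqref{eq:taylor} shows that $\kappa_a>1$ for small $a$. For $K_h$, every $a\in(0,1)$ is feasible and $\Lambda(a)=\log(1+(h-1)a)+(h-1)\log(1-a)$. Taking $a=1/3$ and $a=0.7$ respectively, we get
\[
\kappa(K_3)\ge\frac1{3\log(27/20)}>1.11\qquad\text{and}\qquad\kappa(K_h)\ge\frac{0.49\,h}{2\log(10/3)}>\frac h5 .
\]
This completes the proof of Theorem~\ref{thm:small}.

\section{Triangle-free graphs}\label{sec:free}
Let $H$ be a triangle-free graph on $[h]$. Isolated vertices do not affect any of the densities, so we assume that there are none. We work in a partite setting. There are finite sets $V_1,\dots,V_h$, and a bipartite graph between $V_i$ and $V_j$ for each $ij\in E(H)$. Let $\lambda_j$ be the uniform measure on $V_j$ and let $\lambda=\prod_j\lambda_j$.

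A \emph{box} is a set $U=U_1\times\dots\times U_h$ with $U_j\subseteq V_j$. Let $\mathcal H(U)$ be the set of $x\in U$ such that $x_ix_j$ is an edge for all $ij\in E(H)$. Choose $x^1,\dots,x^s$ independently according to $\lambda$. Let $B_s(U)$ be the probability that they all lie in $U$ and that $x_i^\alpha x_j^\beta$ is an edge for all $ij\in E(H)$ and $\alpha,\beta\in[s]$. In particular $B_0(U)=1$. For $v\in\mathcal H(U)$, let $U^v$ be the box whose $j$th side consists of the vertices of $U_j$ adjacent to $v_i$ for every neighbour $i$ of $j$. Then
\begin{equation}\label{eq:rec}
B_s(U)=\sum_{v\in\mathcal H(U)}\lambda(v)B_{s-1}(U^v).
\end{equation}
Write $V=V_1\times\dots\times V_h$. Theorem~\ref{thm:free} is the case of the following statement in which every $V_j$ is a copy of $V(G)$.

\begin{theorem}\label{thm:partite}
Let $\gamma\in(0,1)$, $\delta>0$ and $t\ge t_0(H,\gamma,\delta)$. If $B_1(V)\ge\gamma$, then $B_t(V)\ge\gamma^{(1+\delta)t^2}$.
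\end{theorem}

\subsection{An entropy potential}
For an integer $K\ge2$ and a box $U$, define
\begin{align}
\Phi_K(U)&=\min_\nu\Big(K^2\,\KL\nu\lambda-K(K-1)\sum_j\KL{\nu_j}{\lambda_j}\Big)\label{eq:phi1}\\
&=\min_\nu\Big(K^2\,\KL\nu{\textstyle\prod_j\nu_j}+K\sum_j\KL{\nu_j}{\lambda_j}\Big).\label{eq:phi2}
\end{align}
The minimum is over probability measures $\nu$ on $\mathcal H(U)$, and $\nu_j$ is the $j$th marginal of $\nu$. We put $\Phi_K(U)=\infty$ if $\mathcal H(U)=\emptyset$. By~\eqref{eq:phi2}, $\Phi_K(U)\ge0$. The two terms in~\eqref{eq:phi2} represent the cost of the edges and the cost of the vertices of a $K$-blowup.

The proof of the next lemma uses the duality between entropy and Brascamp--Lieb inequalities~\cite{CC}, and the second-order argument by which hypercontractivity bounds maximal correlation~\cite{AG}.

\begin{lemma}\label{lem:opt}
Let $U$ be a box with $\mathcal H(U)\ne\emptyset$, and let $N=\exp(-\Phi_K(U)/K^2)$. Let $\nu^*$ attain the minimum, and let $\mu_j$ be its marginals. Work on the probability spaces $(\operatorname{supp}\mu_j,\mu_j)$. Put $g_j=(\lambda_j/\mu_j)^{1/K}$, and for $ij\in E(H)$ let $A_{ij}$ be the density of the $(i,j)$-marginal of $\nu^*$ with respect to $\mu_i\times\mu_j$. Then
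\begin{enumerate}
\item[\textup{(1)}] $N\ge B_1(U)$;
\item[\textup{(2)}] $g_j\ge N$ and $\|g_j\|_K\le1$;
\item[\textup{(3)}] $A_{ij}$ is non-negative, balanced and zero on non-edges, and $\|A_{ij}\|_K\le1/N$;
\item[\textup{(4)}] $\|A_{ij}-1\|_{\op}\le1/(K-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\beta=1-1/K$. For probability measures $\sigma_j$ on $V_j$, put
\[
y_\sigma(x)=\prod_j\lambda_j(x_j)^{1/K}\sigma_j(x_j)^\beta,\qquad Y(\sigma)=\sum_{x\in\mathcal H(U)}y_\sigma(x),\qquad\Psi(\nu,\sigma)=K^2\,\E_\nu\log\frac{\nu}{y_\sigma}.
\]
By~\eqref{eq:gibbs}, for fixed $\nu$ the minimum of $\Psi(\nu,\sigma)$ over $\sigma$ is the expression in~\eqref{eq:phi1}, and it is attained at the marginals of $\nu$. For fixed $\sigma$ with $Y(\sigma)>0$, the minimum over $\nu$ is $-K^2\log Y(\sigma)$, and it is attained only at $\nu=y_\sigma/Y(\sigma)$. Thus $(\nu^*,\mu)$ is a joint minimizer, and
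\[
N=Y(\mu)=\max_\sigma Y(\sigma),\qquad\nu^*=y_\mu/N\quad\text{on }\mathcal H(U).
\]
Taking $\sigma_j=\lambda_j$ for all $j$ gives (1).

We have $\E_{\mu_j}g_j^K=\lambda_j(\operatorname{supp}\mu_j)\le1$, and so also $\E_{\mu_j}g_j\le1$. The density of $\nu^*$ with respect to $\prod_j\mu_j$ is at most $N^{-1}\prod_jg_j(x_j)$. Averaging over all variables but one gives $1\le g_j/N$. Averaging over all variables but two gives $A_{ij}(x_i,x_j)\le g_i(x_i)g_j(x_j)/N$. This proves (2) and the norm bound in (3). The other assertions in (3) are immediate from the definition.

For (4), let $\phi(x_i)$ and $\chi(x_j)$ have mean $0$ and $L^2$ norm $1$. Replace $\mu_i$ and $\mu_j$ by $(1+z\phi)\mu_i$ and $(1+z\chi)\mu_j$, where $z$ is small. Since $\mu$ maximizes $Y$,
\[
1\ge\E_{\nu^*}\big[(1+z\phi)^\beta(1+z\chi)^\beta\big]=1+z^2\big(\beta^2\,\E_{\nu^*}[\phi\chi]-\beta(1-\beta)\big)+O(z^3).
\]
Letting $z\to0$ gives $\E_{\nu^*}[\phi\chi]\le(1-\beta)/\beta=1/(K-1)$. As $A_{ij}-1$ and its transpose annihilate constants, (4) follows.
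\end{proof}

\subsection{One round}
The following lemma says that the potential pays for one more copy of $H$, up to a small error.

\begin{lemma}\label{lem:round}
For every $D>0$ there are $C$ and $K^*$, depending only on $H$ and $D$, with the following property. If $K\ge K^*$ and $\Phi_K(U)\le K^2D$, then there is a probability measure $\omega$ on $\mathcal H(U)$ such that
\[
\KL\omega\lambda+\E_{v\sim\omega}\Phi_{K-1}(U^v)\le\Phi_K(U)+C\sqrt K.
\]
\end{lemma}
\begin{proof}
Implied constants depend only on $H$ and $D$. Take $\nu^*,\mu_j,g_j,A_{ij}$ from Lemma~\ref{lem:opt}, and note that $N\ge e^{-D}$. We write $A_{ji}(y,x)=A_{ij}(x,y)$. Put
\[
\mu=\prod_j\mu_j,\qquad A(x)=\prod_{ij\in E(H)}A_{ij}(x_i,x_j),\qquad w_j(v,x_j)=\prod_{i:\,ij\in E(H)}A_{ij}(v_i,x_j).
\]
Then $\Omega(v,x)=A(v)A(x)\prod_jw_j(v,x_j)$ is the product of the kernels over all edges of $H[2]$. Define
\[
Z_1=\E_\mu A,\qquad Z_2=\E_{\mu\times\mu}\Omega,\qquad S_j(v)=\E_{x_j\sim\mu_j}w_j(v,x_j).
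\]
Let $Q$ be the probability measure with density $\Omega/Z_2$ with respect to $\mu\times\mu$; the claim below shows that $Z_2>0$. It is invariant under swapping $v_j$ and $x_j$, for any $j$. We compare
\[
I=\sum_{ij\in E(H)}\E_{\mu_i\times\mu_j}[A_{ij}\log A_{ij}],\qquad\Delta=\sum_j\KL{\mu_j}{\lambda_j}
\]
with
\[
I'=\E_Q\log A(x),\qquad\Delta'=\sum_j\E_Q\log\frac{\mu_j(x_j)}{\lambda_j(x_j)}.
\]

\begin{claim}\label{cl:est}
Each of $Z_1$, $Z_2$ and $\E_QS_j(v)$ equals $1+O(K^{-3/2})$. Moreover, $I'=I+O(K^{-3/2})$ and $\Delta'=\Delta+O(K^{-1/2})$.
\end{claim}
\begin{poc}
We apply Lemma~\ref{lem:count} with $\theta=1/(K-1)$ to subgraphs of $H[3]$, all of which are triangle-free. We have $|A_{ij}\log A_{ij}|\le A_{ij}^2+1$ and $|\log g_j|\le D+g_j$. So if $K^*\ge72e(H)$, Lemma~\ref{lem:opt} shows that the kernels $A_{ij}$, $A_{ij}\log A_{ij}$ and $A_{ij}\log g_j$ all have $L^{36e(H)}$ norm $O(1)$.

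The quantities $Z_1$, $Z_2$ and $Z_2\E_QS_j$ are expectations of products of the kernels $A_{ij}$ over, respectively, $H$, $H[2]$, and $H[2]$ with a third copy of $j$ joined to the relevant $v_i$. This gives the first assertion.

Taking $\psi=A_{ij}\log A_{ij}$ on one edge of $H[2]$, dividing by $Z_2$ and summing over $ij$ gives the estimate for $I'$. Taking $\psi=A_{ij}\log g_j$ for a neighbour $i$ of $j$ gives $\E_Q\log g_j(x_j)=\E_{\mu_j}\log g_j+O(K^{-3/2})$. As $\log(\mu_j/\lambda_j)=-K\log g_j$, the estimate for $\Delta'$ follows.
\end{poc}

Let $\omega$ be the law of $v$ under $Q$, and let $k=K-1$. The measure $\omega$ is supported on $\mathcal H(U)$. For $v\in\operatorname{supp}\omega$, the conditional law of $x$ given $v$ is supported on $\mathcal H(U^v)$, so we may use it in~\eqref{eq:phi1} to bound $\Phi_k(U^v)$. Bound the divergence of its $j$th marginal from below by~\eqref{eq:gibbs}, using the probability measure $\sigma_j^v=\mu_j\,w_j(v,\cdot)/S_j(v)$. Averaging over $v$ and using the chain rule, we obtain
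\begin{equation}\label{eq:three}
\KL\omega\lambda+\E_\omega\Phi_k(U^v)\le k^2\,\KL Q{\lambda\times\lambda}-(k^2-1)\KL\omega\lambda-k(k-1)\sum_j\E_Q\log\frac{\sigma_j^v(x_j)}{\lambda_j(x_j)}.
\end{equation}
By the symmetry of $Q$, the three terms on the right satisfy
\begin{align*}
\KL Q{\lambda\times\lambda}&=4I'+2\Delta'-\log Z_2,\\
\KL\omega\lambda&\ge I'+\Delta'-\log Z_1,\\
\sum_j\E_Q\log\frac{\sigma_j^v(x_j)}{\lambda_j(x_j)}&\ge2I'+\Delta'-\sum_j\log\E_QS_j(v).
\end{align*}
The second line is~\eqref{eq:gibbs} with $\sigma=A\mu/Z_1$, and the third uses Jensen's inequality. On substituting into~\eqref{eq:three}, the coefficient of $I'$ is $4k^2-(k^2-1)-2k(k-1)=K^2$. The coefficient of $\Delta'$ is $2k^2-(k^2-1)-k(k-1)=K$. Hence, by Claim~\ref{cl:est},
\[
\KL\omega\lambda+\E_\omega\Phi_k(U^v)\le K^2I+K\Delta+O(\sqrt K).
\]
Finally, \eqref{eq:gibbs} with $\sigma=A\mu/Z_1$ gives $\KL{\nu^*}\mu\ge I-\log Z_1$. So by~\eqref{eq:phi2},
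\[
\Phi_K(U)=K^2\,\KL{\nu^*}\mu+K\Delta\ge K^2I+K\Delta-O(\sqrt K).
\]
The last two displays prove the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:partite}}
We start with slightly more than $t$ rounds available and stop early, which keeps $D$ bounded. Choose $\eps>0$ with $(1+\eps)^2<1+\delta$. Put $D=(1+1/\eps)^2\log\frac1\gamma+1$, and take $C$ and $K^*$ from Lemma~\ref{lem:round}, where we may assume $C\ge1$. Let
\[
K_0=\lceil\eps t\rceil,\qquad L=(K_0+t)^2\log\tfrac1\gamma,\qquad E=C\sqrt{K_0+t}+2 .
\]
For large $t$ we have $K_0\ge K^*$, $L+tE\le K_0^2D$ and $K_0^2D+E\le e^E$.

\begin{claim}\label{cl:ind}
If $0\le s\le t$ and $\Phi_{K_0+s}(U)\le L+(t-s)E$, then $B_s(U)\ge\exp(-\Phi_{K_0+s}(U)-2sE)$.
\end{claim}
\begin{poc}
We use induction on $s$. The case $s=0$ holds since the potential is non-negative. Let $s\ge1$, and put $K=K_0+s$ and $\Phi=\Phi_K(U)$. Then $\Phi\le K_0^2D\le K^2D$, so Lemma~\ref{lem:round} provides a measure $\omega$. For $v\in\operatorname{supp}\omega$, define
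\[
X(v)=\max\Big\{0,\log\frac{\omega(v)}{\lambda(v)}\Big\}+\Phi_{K-1}(U^v)\ge0.
\]
Since $\E_\omega\max\{0,\log(\lambda/\omega)\}\le\E_\omega[\lambda/\omega]\le1$, we have $\E_\omega X\le\Phi+E-1$. By Markov's inequality, the set $\mathcal G=\{v:X(v)\le\Phi+E\}$ satisfies $\omega(\mathcal G)\ge1/(\Phi+E)\ge e^{-E}$.

For $v\in\mathcal G$ we have $\Phi_{K-1}(U^v)\le L+(t-s+1)E$, so the induction hypothesis applies to $U^v$. By~\eqref{eq:rec},
\[
B_s(U)\ge\sum_{v\in\mathcal G}\omega(v)\exp\big(-X(v)-2(s-1)E\big)\ge\exp(-\Phi-2sE).\qedhere
\]
\end{poc}

Lemma~\ref{lem:opt}(1) gives $\Phi_{K_0+t}(V)\le L$. So Claim~\ref{cl:ind} with $s=t$ yields
\[
\log B_t(V)\ge-L-2tE=-(1+\eps)^2t^2\log\tfrac1\gamma-O(t^{3/2}),
\]
where the implied constant depends only on $H$, $\gamma$ and $\delta$. This proves Theorem~\ref{thm:partite}, and hence Theorem~\ref{thm:free}.

\section{Ramsey multiplicity}\label{sec:ramsey}
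\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
Suppose first that $H$ is triangle-free. The upper bound comes from the random colouring. For the lower bound, fix small $\eps,\delta>0$. Given a $q$-colouring of a large $K_n$, take the sets $V_1,\dots,V_h$ and the colour from Lemma~\ref{lem:reg}. By Theorem~\ref{thm:partite}, for large $t$ this colour has $H[t]$-density at least $\eta^{ht}(q^{-m}-\eps)^{(1+\delta)t^2}$. As $\eta$ does not depend on $t$, and $\eps,\delta$ are arbitrary, the first assertion follows.

For the second assertion, fix a feasible $a$ and $\eps\in(0,\frac14)$ with $(1-3\eps)\kappa_a>\kappa$. Let $\sigma=\sqrt{2(1-3\eps)\log q}$, and let $b$, $d$ and $W_\sigma$ be as in Section~\ref{sec:hard}.

\medskip
\noindent\textbf{Construction.} Give each vertex $u$ of $K_n$ independent standard Gaussian vectors $X_u^1,\dots,X_u^{q-1}\in\mathbb R^d$. Colour $uv$ with the least $i$ such that $W_\sigma(X_u^i,X_v^i)=1$. If there is no such $i$, use colour $q$.

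\medskip
By Claim~\ref{cl:hard}, a fixed copy of $H[t]$ receives a given colour $i<q$ with probability at most $e^{-\Lambda(a)/2}q^{-(1-3\eps)\kappa_amt^2}$. To handle colour $q$, put $\pi=\PP\big(Z\ge(\sigma+3)/(1-\eps)\big)$.

\begin{claim}\label{cl:left}
Let $X_1,\dots,X_t,Y_1,\dots,Y_t$ be independent standard Gaussian vectors in $\mathbb R^d$. If $q$ is large, and then $t$ is large, the probability that $\ip{X_i}{Y_j}>-\sigma\sqrt d$ for all $i,j\in[t]$ is at most $e^{-\pi t^2/3}$.
\end{claim}
\begin{poc}
Let $X$ be the matrix with rows $X_i$, and let $\Sigma=XX^\top/d$. Apply Lemma~\ref{lem:sing} with $u=\eps\sqrt d/2$, noting that $\sqrt t\le u$ for large $t$. Except with probability $2e^{-\eps^2d/8}$, all eigenvalues of $\Sigma$ lie in $[(1-\eps)^2,(1+\eps)^2]$. Condition on such an $X$.

The vectors $XY_j/\sqrt d$ are now independent Gaussian vectors with covariance $\Sigma$. Each is distributed as $(1-\eps)\xi+R$, where $\xi\in\mathbb R^t$ is standard Gaussian and $R$ is an independent centred Gaussian vector with covariance $\Sigma-(1-\eps)^2I$. This covariance has norm at most $4\eps<1$, so
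\[
\PP(|R|^2>4t)\le e^{-t}\,\E e^{|R|^2/4}\le e^{-t}2^{t/2}\le e^{-t/2}.
\]
If $|R|^2\le4t$, then $R_i\le3$ for at least $t/2$ indices $i$. Given $R$, each of these coordinates of $(1-\eps)\xi+R$ is at most $-\sigma$ with probability at least $\pi$, independently. So the probability in the claim is at most
\[
2e^{-\eps^2d/8}+\big(2e^{-\pi t/2}\big)^t .
\]
For large $q$ we have $\eps^2d/8\ge t^2$, and the claim follows.
\end{poc}

Since $1-3\eps\le(1-\eps)^3$, we have $\pi\ge q^{-1+\eps-o(1)}$ as $q\to\infty$. As $H[t]$ contains $K_{t,t}$, Claim~\ref{cl:left} shows that a fixed copy of $H[t]$ receives colour $q$ with probability at most $e^{-(q-1)\pi t^2/3}$. For large $q$ this is at most $q^{-\kappa_amt^2}$.

Summing over the colours, for large $t$ a fixed copy of $H[t]$ is monochromatic with probability less than $q^{-\kappa mt^2}$. Letting $n\to\infty$ gives the bound on $c(H[t];q)$. Taking $n=\lfloor q^{\kappa mt/h}\rfloor$ makes the expected number of monochromatic copies less than $1$, which gives the bound on $r(H[t];q)$.
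\end{proof}

\section{Concluding remarks}\label{sec:concl}
We have determined for which $H$ random graphs give the correct leading term of $\log b_H(\gamma,t)$. When $H$ contains a triangle we have not determined that leading term; Theorems~\ref{thm:triangle} and~\ref{thm:small} bound it from one side only.

\begin{ques}
Does $\log b_{K_3}(\gamma,t)/(t^2\log\gamma)$ converge as $t\to\infty$? If so, how does the limit behave as $\gamma\to0$, and how close is it to $\kappa(K_3)$?
\end{ques}

For triangle-free $H$, our proof gives a slow rate of convergence, since the constant in Lemma~\ref{lem:round} grows quickly with $D$. For bipartite $H$ there is no error term at all. The first case in between is the five-cycle.

\begin{ques}
Is $\varrho_{C_5[t]}(G)\ge\varrho_{C_5}(G)^{t^2}$ for every graph $G$ and every $t$?
\end{ques}

Finally, the second part of Theorem~\ref{thm:ramsey} needs many colours, because we dispose of the pairs that are left over by making them rare. It would be interesting to decide whether $c(K_{t,t,t};2)=2^{-(3+o(1))t^2}$.

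\end{document}
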